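# Multivariate MRP with Any Number of Questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many theories of representation concern the combinations of positions that citizens hold. Multivariate MRP estimates these with a multinomial logistic regression that has one category per pattern of answers. After about a dozen questions, categories outnumber respondents. We prove that the cost of giving every category a free intercept is governed by a different quantity: the probability $\rho$ that a respondent can be re-identified from their answers. With $N$ respondents and $d$ other coefficients, maximum likelihood estimates any opinion share with mean squared error of order $\rho+d/N$, up to logarithms and approximation error. The constants are universal, and there is no condition on the number of questions, their dependence, the size of the coefficients or the overlap between groups. The rate is minimax optimal up to logarithms and extends to post-stratification. For every fixed design, no estimator is uniformly consistent unless $\rho\to0$. The guarantee covers mean-field variational inference after a simple correction to its predictions, without which it can be inconsistent. We also give a finite-sample confidence set.

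**Keywords:** Multilevel regression and post-stratification; Multinomial logistic regression; Variational inference; Incidental parameters; Permanents

## 1 Introduction

Legislators take positions on many issues at once, and their constituents' views need not follow one ideological dimension. Studying representation therefore calls for the joint distribution of opinion within constituencies. Multilevel regression and post-stratification (MRP; Park, Gelman and Bafumi 2004) traditionally handles one question. Goplerud and Auslen (2025) extend it by treating each pattern of answers as a category of a multinomial logistic regression. They fit the model by variational inference on its Poisson representation (Baker 1994) and apply it to two or three questions.

It is not obvious that this approach can go much further. Party identification and thirty binary questions produce over three billion categories. Leaving the dependence between questions unrestricted requires an intercept for each one. Most categories are never observed, and many of the rest are observed once. The fit may then contain as many intercepts as there are respondents, a setting in which maximum likelihood is often inconsistent.

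Existing theory does not settle the matter. Finite-sample bounds for multinomial regression typically pay for every category (e.g., Abramovich, Grinshtein and Levy 2021). Free intercepts amount to an unknown baseline distribution, as in biased sampling (Vardi 1985; Gill, Vardi and Wellner 1988) and semiparametric generalized linear models (Rathouz and Gao 2009; Huang 2014; Chen, Rader and Li 2015). That literature introduced the maximum likelihood estimator we study, and it provides asymptotic theory for a fixed model under regularity conditions. Micaletto (2026) gives finite-sample bounds for the associated normalizing constants in terms of the overlap between populations.

Fitting the intercepts is also an entropic optimal transport problem. Dimension-free bounds for that problem concern two independent samples and assume bounded costs, with constants that depend on the cost or the geometry (Rigollet and Stromme 2025; Stromme 2023; González-Sanz, Nutz and Stromme 2026). A second moment analogous to our $N\rho$ appears in some of these bounds.

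The main contribution of this paper is to determine when unrestricted intercepts can be afforded. Suppose that someone who knows the true model is shown one anonymous questionnaire, and guesses its author by drawing from the posterior. Let $\rho$ be the probability of a correct guess. We show that all of the intercepts together add at most a constant times $\rho\log(e/\rho)$ to the mean squared error in sampled cells. We also show that no method is uniformly consistent unless $\rho\to0$. The proof uses the fact that the intercepts see the responses only in shuffled order, together with an inequality for permanents that limits what shuffled responses reveal.

Section 2 describes the guarantees, Section 3 gives the converse and its implications for model design, and Section 4 considers uncertainty. The appendices contain formal statements and proofs.

## 2 Estimating Multivariate MRP with Many Questions

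A survey has $N\ge2$ respondents. Respondent $i$ belongs to a demographic and geographic cell $x_i$ and gives a pattern of answers $y_i$ in a finite set $\mathcal S$. Given the cells, the responses are independent with arbitrary distributions $p_1,\dots,p_N$. The working model is

$$\pi^{\beta,\theta}_x(\ell)\ \propto\ \exp\{\beta_\ell+\theta^Tt(x,\ell)\},\qquad \ell\in\mathcal S. \tag{1}$$

The intercepts $\beta_\ell\in[-\infty,\infty)$ are unrestricted. The vector $\theta\in\mathbb R^d$ collects all other fixed and random effects, including those of choice-specific covariates. We take the entries of $t$ to be integers between $-B$ and $B$, with $B\ge1$. Covariates recorded to finite precision can be rescaled to this form, and only $\log B$ will matter.

Let $n_\ell$ count the respondents in category $\ell$, and let $\mathcal L(\beta,\theta)$ be the log-likelihood. A *fit* is any function $(\hat\beta,\hat\theta)$ of the data such that $\hat\beta_\ell$ is finite exactly when $n_\ell>0$. Its predictions are $\hat\pi_x$. Discarding the unobserved categories never lowers the likelihood. It also leaves at most $N^2$ rows in the Poisson representation, which removes the exponential cost of computation.

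We measure the quality of a fit by its shortfall in likelihood,

$$\Delta_\theta=\Big[\sup_\beta\mathcal L(\beta,\theta)-\mathcal L(\hat\beta,\hat\theta)\Big]_+ .$$

This is zero for maximum likelihood. Under separation, any fit within one unit of the supremum has $\Delta_\theta\le1$.

Finally, the re-identification probability is

$$\rho=\frac1N\sum_{i}\sum_{\ell}p_i(\ell)\,\omega_i(\ell),\qquad \omega_i(\ell)=\frac{p_i(\ell)}{m(\ell)},\qquad m(\ell)=\sum_kp_k(\ell), \tag{2}$$

where categories with $m(\ell)=0$ are omitted. It lies between $1/N$ and $1$.

### 2.1 Accuracy in Sampled Cells

An opinion share is the probability of an event $A\subset\mathcal S$, such as "is an independent and supports most of these twenty bills." Fix any $(\beta,\theta)$ and define

$$\varepsilon=\frac1N\sum_i\mathrm{KL}\big(p_i,\pi^{\beta,\theta}_{x_i}\big)+\frac{E\Delta_\theta+d\log(2NB+1)}{N}+\rho\log\frac e\rho . \tag{3}$$

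Our main theorem is Result 3 in Appendix B. There is a universal constant $C$ such that, for every fit and every finite family of events $\mathcal A$,

$$\frac1N\sum_iE\max_{A\in\mathcal A}\big(\hat\pi_{x_i}(A)-p_i(A)\big)^2\ \le\ C\big(\varepsilon+\rho\log|\mathcal A|\big). \tag{4}$$

The number of categories does not appear. The first term of $\varepsilon$ can be made zero when the model is correct. For the posterior mode under a fixed Gaussian prior, $d$ can be replaced by an effective dimension and the covariates may be arbitrary real numbers.

### 2.2 Post-stratification

MRP also needs predictions for cells that contain no respondents. Suppose that respondents are drawn independently, with cells following a distribution $\mu$. Result 5 in Appendix C extends (4) to a new cell drawn from $\mu$, at the cost of a factor $\log^2N$.

This gives a guarantee for subnational estimates. Let area $g$ have census distribution $\mu_g$ and weight $c_g$, and suppose that $\sum_gc_g\mu_g\le\kappa\mu$. Thus, the survey under-represents no cell by more than a factor $\kappa$. By Jensen's inequality, the weighted mean squared error of the post-stratified shares is at most $\kappa$ times the bound in Result 5.

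### 2.3 Variational Inference with Rare Categories

Result 6 in Appendix D covers every stationary point of the variational objective in Goplerud and Auslen (2025), applied to the observed categories. It requires one change to the predictions:

$$\hat\theta=E_q[\theta],\qquad \hat\beta_\ell=E_q[\beta_\ell]+\frac1{2n_\ell}. \tag{5}$$

The correction is negligible with a few well-populated categories, but it matters with many. Suppose there are no covariates, one pattern has probability $1/2$, and the remaining mass is uniform over $N^3$ patterns. Then $\rho=1/N$. With probability tending to one, each rare pattern in the sample occurs once. Stationarity gives $\exp E_q[\beta_\ell]\propto n_\ell e^{-1/(2n_\ell)}$. The uncorrected estimate of the common pattern's share therefore converges to $1/(1+e^{-1/2})\approx0.62$ instead of $0.5$.

## 3 Designing Models for Many Questions

**The Effective Number of Categories:** Equation (2) gives $N\rho\le\sum_\ell\max_ip_i(\ell)$. Hence $N\rho$ is at most the number of categories, and at most the number of distinct $p_i$. If covariates change no pattern's probability by more than a factor $c$, then $N\rho\le c$.

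Further, $N\rho-1$ is the chi-square information between a randomly chosen respondent and their answers. If answers depend on the respondent only through a latent type with $c$ values, the data processing inequality again gives $N\rho\le c$. The analyst need not know or model these types.

Under random sampling, let $w$ be the ratio of the joint distribution of $(x,y)$ to the product of its marginals. Appendix C shows that $E\rho$ is of the same order as $E\min\{1,w(x_1,y_1)/N\}$. So $\rho$ is small when $\log N$ is well above the typical pointwise mutual information $\log w$. This parallels the sample size needed for importance sampling with known weights (Chatterjee and Diaconis 2018).

**The Limits of Unrestricted Intercepts:** Take any correctly specified design and append one yes/no question, which may depend arbitrarily on the other answers. This changes only the intercepts and leaves $\rho$ unchanged. Result 4 shows that every estimator of the cell-level support for this question has worst-case mean squared error at least $\rho^2/500$. When $d\log(NB)=o(N)$, it follows that

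> uniformly consistent estimation is possible if and only if $\rho\to0$, and maximum likelihood achieves it whenever it is possible.

**The Other Coefficients:** If demographics interact only with individual questions, $d$ grows linearly in the number of questions. This resembles the "shallow" specification of Goplerud and Auslen (2025), which performs nearly as well as their main model. If demographics interact with entire patterns, $d$ grows with $|\mathcal S|$, and only the version of (4) with an effective dimension can remain informative.

## 4 Quantifying Uncertainty

Although $\rho$ is unknown, the fit provides a usable substitute. The number $\hat\pi_{x_i}(y_i)/n_{y_i}$ is the fitted probability of re-identifying respondent $i$. Result 7 in Appendix E uses these numbers to construct a confidence ball for the shares in the sampled cells. Its coverage holds at every sample size and every parameter value in (1). Its radius adapts to the unknown $\rho$ at the rate in (4).

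## 5 Conclusion

Multivariate MRP can accommodate any number of questions, with unrestricted baseline dependence, as long as the answers rarely single out the respondent. Beyond that point, uniform consistency requires restrictions on the intercepts.

Some gaps remain. We have not optimized constants or logarithms, and the confidence ball will be conservative. For a particular design, the upper and lower bounds share a threshold but need not share a rate. For unsampled cells, optimality holds only in the worst-case sense. We also do not provide intervals with asymptotically exact coverage for a single area.

## Appendix A: Re-identification from Shuffled Responses

This appendix shows that seeing the other responses, without their labels, is of little help in re-identifying a respondent. Throughout the appendices, $\lesssim$ hides universal constants. Define

$$\varphi(s)=1+\int_0^1\log\{s+(1-s)u\}\,du=\frac{s\log(1/s)}{1-s},\qquad 0\le s\le1 .$$

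This function is increasing and concave, with $\varphi(0)=0$ and $\varphi(1)=1$. It satisfies $\varphi(cs)\le\max(1,c)\varphi(s)$ and $s\le\varphi(s)\le s\log(e/s)$.

Result 1 is a weighted form of the random-order argument of Radhakrishnan (1997). Related bounds appear in Anari and Rezaei (2019) and Anari et al. (2021). Han and Niles-Weed (2024) also use permanents to study shuffled data.

**Result 1 (A Bound on the Permanent).** *If $R$ is a nonnegative $N\times N$ matrix whose columns sum to one, then*

$$\sum_\sigma\prod_jR_{\sigma(j)j}\,e^{-\varphi(R_{\sigma(j)j})}\le e^{-N},$$

*where the sum is over permutations.*

*Proof.* Draw independent uniform variables $U_j$ and visit the columns in decreasing order of $U_j$. Column $j$ picks an unused row $i$ with probability proportional to $R_{ij}$. Stop if all these weights vanish. A permutation $\sigma$ with all $s_j=R_{\sigma(j)j}$ positive is produced with probability

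$$q_U(\sigma)=\prod_j\frac{s_j}{D_j},\qquad D_j=\sum_{k:\,U_k\le U_j}R_{\sigma(k)j}.$$

Since $E[D_j\mid U_j]=s_j+(1-s_j)U_j$, Jensen's inequality gives $E\log D_j\le\varphi(s_j)-1$. A second use of Jensen's inequality gives $Eq_U(\sigma)\ge\prod_js_je^{1-\varphi(s_j)}$. The left sides sum to at most one. ∎

Define the *oracle matrix* $W_{ij}=\omega_i(y_j)$. Its entries are the balance weights of Veach and Guibas (1995). Its columns are independent and sum to one, and

$$E\sum_jW_{jj}=E\|W\|_F^2=N\rho. \tag{6}$$

Let $Z$ be side information with conditional density $f(\cdot\mid y)$. Let $f_0$ be any probability density on the same space, and put $\iota=\log\{f(Z\mid y)/f_0(Z)\}$. Call a matrix function $R(y,z)$ *blind* if permuting the list $y$, with $z$ held fixed, permutes its columns in the same way.

The main example of side information is $T=\sum_it(x_i,y_i)$. It lies in a set of $M=(2NB+1)^d$ points, and a uniform $f_0$ gives $\iota=\log M$.

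**Result 2 (Shuffled Responses).** *Let $R=R(y,Z)$ be blind and nonnegative, with columns summing to one. Then*

$$E\Big[e^{-\iota}\prod_j\frac{R_{jj}}{W_{jj}}e^{-\varphi(R_{jj})}\Big]\le1. \tag{7}$$

*If its diagonal is almost surely positive, then also*

$$E\sum_j\Big[\log\frac{R_{jj}}{W_{jj}}+2\varphi(R_{jj})\Big]\le 12e^4N\varphi(\rho)+2E\iota. \tag{8}$$

*Proof.* The probability of $y$ is $\prod_jm(y_j)W_{jj}$. The left side of (7) is therefore at most

$$\int f_0(z)\sum_y\prod_jm(y_j)\,R_{jj}(y,z)\,e^{-\varphi(R_{jj}(y,z))}\,dz .$$

The weight $\prod_jm(y_j)$ is symmetric and $R$ is blind. We may thus replace the product along the diagonal by its average over permutations, which Result 1 bounds by $e^{-N}/N!$. Since $\sum_\ell m(\ell)=N$, the total is at most $N^Ne^{-N}/N!\le1$.

For (8), write $s=W_{jj}$, $r=R_{jj}/s$ and $u=(1+r)/2$. We claim that

$$\log u-\varphi(su)\ \ge\ \tfrac12\log r+\varphi(sr)-6e^4\varphi(s).$$

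If $u\ge e^2\sqrt r$, this follows from $\varphi\le1$. Otherwise $u<e^2\sqrt{2u}$, so $u<2e^4$ and $r<4e^4$. In that case $\varphi(su)+\varphi(sr)\le6e^4\varphi(s)$, and the claim follows from $u\ge\sqrt r$.

Apply (7) to the blind matrix $(R+W)/2$. By Jensen's inequality, the left sides of the claim have expected sum at most $E\iota$. Concavity and (6) give $E\sum_j\varphi(W_{jj})\le N\varphi(\rho)$, which proves (8). ∎

Averaging $R$ with $W$ is what turns the data-dependent penalty in (7) into the population quantity $\rho$ in (8).

## Appendix B: Accuracy in Sampled Cells

This appendix proves (4) and its converse. For nonnegative arrays, write

$$H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2,\qquad \mathrm{KL}(P,Q)=\sum P\log(P/Q).$$

Recall that $H$ is a metric and that $H^2\le\mathrm{KL}$ when the total masses agree. For a vector $P$ indexed by responses, let $P(A)=\sum_jP_j1\{y_j\in A\}$.

We use two standard facts. First, if $P$ is a probability vector, $Q\ge0$ and $\tau\in[0,1]$, then

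$$|P(A)-\tau|\le2H(P,Q)+|Q(A)-\tau|. \tag{9}$$

This follows from $|\sqrt{P(A)}-\sqrt{Q(A)}|\le H(P,Q)$ after truncating $Q(A)$ at one. Second, suppose that $Q_j$ depends only on $y_j$. Symmetrization and Hoeffding's inequality give

$$E\max_{A\in\mathcal A}\{Q(A)-EQ(A)\}^2\lesssim\log(2|\mathcal A|)\,E\sum_jQ_j^2. \tag{10}$$

Represent a fit by the matrix $\hat S_{ij}=\hat\pi_{x_i}(y_j)/n_{y_j}$. Each row $\hat S_i$ sums to one, and $\hat S_i(A)=\hat\pi_{x_i}(A)$.

**Result 3 (Oracle Inequality).** *Let the responses be independent with arbitrary distributions. For every fit and every non-random $(\beta,\theta)$, we have $EH^2(\hat S,W)\lesssim N\varepsilon$, and (4) holds.*

*If the fit maximizes $\mathcal L(\beta,\theta)-\theta^T\Omega\theta/2$ for a fixed positive definite $\Omega$, the covariates may be real. Both conclusions then hold with $E\Delta_\theta+d\log(2NB+1)$ in (3) replaced by*

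$$\theta^T\Omega\theta+\log\det(I+\Omega^{-1}\operatorname{Var}T).$$

*Proof.* We may assume that $\varepsilon$ is finite. We construct a matrix $Q$ that is close to both $W$ and $\hat S$.

Consider an observer who knows the $p_i$, sees $Z=T$, and receives the responses in uniformly random order. Let $Q_{ij}$ be this observer's posterior probability that the questionnaire $y_j$ came from respondent $i$. For pairs $(y,z)$ that cannot arise in any order, set $Q_{ij}=1/N$. (Conditioning on the unordered responses goes back at least to Kalbfleisch 1978.)

The matrix $Q$ is blind and doubly stochastic, its diagonal is almost surely positive, and

$$\sum_{i,j}Q_{ij}\,t(x_i,y_j)=T. \tag{11}$$

The tower property gives $E\sum_{i,j}Q_{ij}F_{ij}=E\sum_jF_{jj}$ for any blind $F$. Taking $F=\log(Q/W)$ and using (8),

$$E\,\mathrm{KL}(Q,W)\lesssim N\varphi(\rho)+\log M. \tag{12}$$

Next, define $S_{ij}=\pi^{\beta,\theta}_{x_i}(y_j)/m(y_j)$ and decompose

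$$\mathrm{KL}(Q,\hat S)=\mathrm{KL}(Q,W)+\sum_{i,j}Q_{ij}\log\frac{W_{ij}}{S_{ij}}+\sum_{i,j}Q_{ij}\log\frac{S_{ij}}{\hat S_{ij}}. \tag{13}$$

By the tower property, the second term has expectation $\sum_i\mathrm{KL}(p_i,\pi^{\beta,\theta}_{x_i})$.

In the third term, the logarithm has the form $u_i+v_j+(\theta-\hat\theta)^Tt(x_i,y_j)$. By (11) and double stochasticity, this term equals $\sum_j\log(S_{jj}/\hat S_{jj})$. Let $R_i$ be the row sums of $S$, so that $ER_i\le1$. Put $\beta'_\ell=\beta_\ell+\log\{n_\ell/m(\ell)\}$ on the observed categories and $\beta'_\ell=-\infty$ elsewhere. Then $S_{ij}/R_i=\pi^{\beta',\theta}_{x_i}(y_j)/n_{y_j}$, and so

$$\sum_j\log\frac{S_{jj}}{\hat S_{jj}}=\mathcal L(\beta',\theta)-\mathcal L(\hat\beta,\hat\theta)+\sum_i\log R_i\le\Delta_\theta+\sum_i(R_i-1). \tag{14}$$

Thus $E\,\mathrm{KL}(Q,\hat S)\lesssim N\varepsilon$. The first claim follows from $H^2(\hat S,W)\le2\,\mathrm{KL}(Q,\hat S)+2\,\mathrm{KL}(Q,W)$.

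The oracle is unbiased, since $EW_i(A)=\sum_{\ell\in A}m(\ell)\omega_i(\ell)=p_i(A)$. Applying (9) and (10) to each row and using (6) proves (4).

For the penalized fit, give the observer $Z=T+\zeta$ with independent $\zeta\sim N(0,\Omega)$, and let $f_0$ be the density of $Z$. Let $\lambda_k$ be the eigenvalues of $\Omega^{-1}\operatorname{Var}T$. The Gaussian maximum entropy bound gives $E\iota\le\frac12\sum_k\log(1+\lambda_k)$, which replaces $\log M$ in (12).

The right side of (11) becomes the observer's posterior mean of $T$, which we write as $T-\xi$. Here $E\xi=0$. Comparison with the best linear predictor of $T$ from $Z$ gives

$$E\,\xi^T\Omega^{-1}\xi\le\sum_k\frac{\lambda_k}{1+\lambda_k}\le\sum_k\log(1+\lambda_k).$$

The third term of (13) gains $(\hat\theta-\theta)^T\xi$, while the likelihood difference in (14) is at most $(\theta^T\Omega\theta-\hat\theta^T\Omega\hat\theta)/2$. The inequality $2\hat\theta^T\xi\le\hat\theta^T\Omega\hat\theta+\xi^T\Omega^{-1}\xi$ completes the proof. ∎

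The argument never requires an individual intercept to be estimated well. This is why it needs no lower bound on the curvature of the likelihood.

**Result 4 (Necessity of Vanishing Re-identification).** *Fix any $p_1,\dots,p_N$. Append a binary question, so that respondent $i$ answers $(\ell,b)$ with probability $p_i(\ell)q(b\mid\ell)$. Let $\tau_i$ be the probability that $i$ answers yes. Every estimator satisfies*

$$\sup_q\frac1N\sum_iE(\hat\tau_i-\tau_i)^2\ \ge\ \frac1{500N}\sum_i\big(E\sqrt{W_{ii}}\big)^2\ \ge\ \frac{\rho^2}{500}.$$

*All of these extended distributions have the same $\rho$. If the $p_i$ follow (1), so do the extensions, with the same $t$ and $\theta$.*

*Proof.* The factor $q$ cancels from $\omega_i$ and can be absorbed into the intercepts. This proves the last two claims. For $\xi\in\{-1,1\}^N$, set

$$q_\xi(\text{yes}\mid\ell)=\frac12+\frac14\sin\Big(\sum_k\xi_k\sqrt{\omega_k(\ell)}\Big).$$

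Changing $\xi_i$ from $-1$ to $1$ changes this probability by

$$\tfrac12\cos\Big(\sum_{k\ne i}\xi_k\sqrt{\omega_k(\ell)}\Big)\sin\sqrt{\omega_i(\ell)}.$$

Since $q_\xi\in[1/4,3/4]$, the two Bernoulli laws have divergence at most $4\omega_i(\ell)/3$. The two laws of the entire sample therefore have divergence at most $\frac43\sum_\ell m(\ell)\omega_i(\ell)=\frac43$. By Pinsker's inequality, their total variation distance is at most $\sqrt{2/3}$.

Let $\delta_i(\xi_{-i})$ be the resulting change in $\tau_i$. The squared error of $\hat\tau_i$, averaged over these two laws, is at least $(1-\sqrt{2/3})\delta_i^2/4$.

Now let $\xi$ be uniform. The cosine above has mean $\prod_{k\ne i}\cos\sqrt{\omega_k(\ell)}$, which is at least $1/2$ because $\sum_k\omega_k(\ell)=1$. Hence $E\delta_i\ge\frac14\sin(1)\,E\sqrt{W_{ii}}$. The first inequality follows from Jensen's inequality and $(1-\sqrt{2/3})\sin^2(1)/64>1/500$. The second follows from $\sqrt{W_{ii}}\ge W_{ii}$, Jensen's inequality and (6). ∎

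Result 4 also shows that the rate in (4) is minimax optimal up to logarithms. Take $D$ cells of equal size and $D$ categories, with $t(x,\ell)=1\{x=\ell\}$, $\beta=0$ and $\theta=\log D$. Then $\rho\le D/N$, while $W_{ii}\ge D/(2N)$ with probability at least $1/2$. The lower bound is therefore at least $D/(4000N)$.

The term $d/N$ is already necessary for a binary response with one coefficient in each of $d$ cells. Both examples amount to estimating many binomial proportions, and they give the same orders when cells are sampled uniformly.

## Appendix C: Accuracy in Unsampled Cells

This appendix extends Result 3 to new cells. The difficulty is that the fit can have $N$ free intercepts. We show that, up to a small perturbation, they lie in one of a few spaces of low dimension.

Let $(x_i,y_i)$ be independent draws from a distribution $\mu(x)\nu(\ell)w(x,\ell)$ on a finite set, with marginals $\mu$ and $\nu$. Write $p_x=\nu\,w(x,\cdot)$, and let $X\sim\mu$ be an independent new cell. Put $\bar\rho=E\rho$. Define $\bar\varepsilon$ as in (3), with first term $E\,\mathrm{KL}(p_X,\pi_X^{\beta,\theta})$ and with $\bar\rho$ in place of $\rho$.

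**Result 5 (Prediction for Post-stratification).** *For every fit, every non-random $(\beta,\theta)$ and every finite family $\mathcal A$,*

$$E\max_{A\in\mathcal A}\big(\hat\pi_X(A)-p_X(A)\big)^2\lesssim\bar\varepsilon\log^2N+\bar\rho\log|\mathcal A|.$$

*Moreover, $r=E\min\{1,w(x_1,y_1)/N\}$ satisfies $r\lesssim\bar\rho\lesssim r$.*

*Proof.* Both $r$ and $\bar\rho$ are at least $1/(N+1)$, by Jensen's inequality. We may therefore assume $N\ge3$.

**Step 1: Truncated weights.** Put $a=\min(1,w/N)$, $K_x(j)=a(x,y_j)$ and $K_{ij}=K_{x_i}(j)$. Let $r(x)=\sum_\ell p_x(\ell)a(x,\ell)$. For $Y\sim\nu$,

$$N\,Ea(x,Y)^2\le r(x),\qquad 0\le p_x(A)-N\,E[a(x,Y)1_A(Y)]\le r(x).$$

These bound a variance and a bias. They give $E\|K\|_F^2\le2Nr$ and, for any fixed index set $I$,

$$E\Big(\sum_{j\in I}K_X(j)-\frac{|I|}N\Big)^2\lesssim r. \tag{15}$$

The same holds with $x_i$ in place of $X$, because replacing $y_i$ by an independent copy changes the sum by a term with second moment at most $2r$. By the symmetry between cells and responses, it also holds for $\sum_{i\in I}K_{ij}$.

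Let $c_j=\sum_iK_{ij}$. Column $j$ of $W$ is the normalization of $(w(x_i,y_j))_i$. If no entry is truncated, its squared Hellinger distance from column $j$ of $K$ is $(1-\sqrt{c_j})^2\le(1-c_j)^2$. Otherwise some $K_{ij}=1$, and that distance is at most $1+c_j\le3+(1-c_j)^2$. Hence

$$EH^2(W,K)\le E\sum_j(1-c_j)^2+3E\|K\|_F^2\lesssim Nr .$$

All entries are at most one, so $\|W-K\|_F\le2H(W,K)$, and (6) gives $\bar\rho\lesssim r$. Conversely, conditioning on $(x_1,y_1)$ and using Jensen's inequality gives

$$\bar\rho=EW_{11}\ge E\frac{w(x_1,y_1)}{w(x_1,y_1)+N-1}\ge \frac r2 .$$

Applying Result 3 conditionally on the cells now yields

$$EH^2(\hat S,K)\lesssim N\bar\varepsilon. \tag{16}$$

**Step 2: A sparse graph with few small eigenvalues.** Split the respondents into fixed sets $I_1$ and $I_2$, each of size at least $N/3$. Form the bipartite graph between the rows in $I_1$ and all $N$ columns, with weights $K_{ij}$. Delete every edge at a vertex whose weighted degree exceeds two.

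By (15) and its variants, each original degree is within mean square $O(r)$ of a number in $[1/3,1]$. A degree above two is at most twice its squared deviation from that number. The expected deleted weight is therefore $O(Nr)$. A vertex whose remaining degree is below $1/8$ either began below $1/4$ or lost at least $1/8$. So the expected number of such vertices is also $O(Nr)$.

Let $L=\sum K_{ij}(e_i+e_j)(e_i+e_j)^T$ over the remaining edges, where rows and columns have separate coordinates. This is the degree matrix plus the adjacency matrix, and $\|L\|\le4$. The adjacency matrix has at most $512\|K\|_F^2$ eigenvalues below $-1/16$. By the Courant–Fischer theorem, the expected number of eigenvalues of $L$ below $1/16$ is $O(Nr)$.

We now sparsify the graph (cf. Spielman and Srivastava 2011). Put $s=C_0\log N$. Using auxiliary independent uniform variables, keep edge $e$ with probability $\min(1,sK_e)$ and give it weight $b_e=\max(K_e,1/s)$. Let $G$ have one row $\sqrt{b_e}(e_i+e_j)^T$ for each kept edge.

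The matrix Bernstein inequality (Tropp 2012, Theorem 1.4) states that independent, centered, symmetric $n\times n$ matrices $Y_e$ with norms at most $R$ satisfy

$$\Pr\Big\{\lambda_{\max}\Big(\sum_eY_e\Big)\ge u\Big\}\le n\exp\Big(-\frac{u^2/2}{\|\sum_eEY_e^2\|+Ru/3}\Big).$$

Given the data, $L-G^TG$ is such a sum, with $n\le2N$, $R=2/s$ and $\|\sum_eEY_e^2\|\le2\|L\|/s\le8/s$. For a large universal $C_0$, its top eigenvalue exceeds $1/32$ with probability at most $1/N$. Thus, the number $k$ of eigenvalues of $G^TG$ below $1/32$ satisfies $Ek\lesssim Nr$.

**Step 3: A short description of the fit.** Write $\hat S_{ij}=\exp\{\hat u_i+\hat v_j+\hat\theta^Tt(x_i,y_j)\}$, where $\hat v_j=\hat\beta_{y_j}-\log n_{y_j}$. On the kept edges, define

$$z_e=\sqrt{b_e}\log(\hat S_e/K_e),\qquad \mathcal E=\sum_eb_e\min\{1,\log^2(\hat S_e/K_e)\}.$$

Then $z=G(\hat u,\hat v)+\eta(\hat\theta)$, where $\eta(\theta)_e=\sqrt{b_e}\{\theta^Tt(x_i,y_j)-\log K_e\}$ is affine in $\theta$. Since $\min(1,u^2)\le7(e^{u/2}-1)^2$, averaging over the sparsification and using (16) gives $E\mathcal E\lesssim N\bar\varepsilon$.

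Let $\hat F$ contain the kept edges with $|\log(\hat S_e/K_e)|>1$. Then $|\hat F|\le s\mathcal E$ and $\|z_{\hat F^c}\|^2\le\mathcal E$.

Let $\Pi$ project onto the eigenvectors of the $k$ small eigenvalues. Let $G^\dagger$ be the pseudo-inverse of $G$ with those directions removed, so that $G^\dagger G=I-\Pi$ and $\|G^\dagger\|^2\le32$. We obtain

$$(\hat u,\hat v)=\Pi(\hat u,\hat v)+G^\dagger\{z_{\hat F}-\eta(\hat\theta)\}+G^\dagger z_{\hat F^c}.$$

The column part of the last term has squared norm at most $32\mathcal E$. Let $\hat F'$ index its entries exceeding one in absolute value, and let $\delta$ be this vector with those entries set to zero. Then $|\hat F'|\le32\mathcal E$, $\|\delta\|^2\le32\mathcal E$ and $\|\delta\|_\infty\le1$.

For any set $F$ of kept edges and any set $F'$ of columns, let $V_{F,F'}$ consist of the pairs $(v,\theta)$ with

$$v=\text{column part of }\big[\Pi\zeta+G^\dagger\{f-\eta(\theta)\}\big]+f' .$$

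Here $\zeta$ and $\theta$ are arbitrary, $f$ is supported on $F$, and $f'$ is supported on $F'$. This is an affine space of dimension at most $n(F,F')=k+d+|F|+|F'|$. We have shown that

$$(\hat v-\delta,\hat\theta)\in V_{\hat F,\hat F'},\qquad E\,n(\hat F,\hat F')\lesssim N\bar\varepsilon\log N. \tag{17}$$

The collection of spaces depends only on the responses, the cells in $I_1$ and the auxiliary variables. Call this information $\mathcal G$.

**Step 4: A uniform bound.** Let $P_x^{v,\theta}$ be the probability vector proportional to $\exp\{v_j+\theta^Tt(x,y_j)\}$. Define

$$h(x;v,\theta)=H^2(P^{v,\theta}_x,K_x)\,1\Big\{\sum_jK_x(j)\le2\Big\}\ \in[0,3].$$

Given $\mathcal G$, the cells $x_i$ for $i\in I_2$ are independent with distributions $\mu(x)w(x,y_i)$. We claim that

$$E\Big[\sup_{F,F'}\ \sup_{V_{F,F'}}\Big\{\sum_{i\in I_2}\big(E[h(x_i)\mid\mathcal G]-3h(x_i)\big)-66\,n(F,F')\log N\Big\}\,\Big|\,\mathcal G\Big]\lesssim1. \tag{18}$$

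We use offset symmetrization (cf. Liang, Rakhlin and Sridharan 2015). Introduce conditionally independent copies $x_i'$ and random signs $\xi_i$, and write $h_i=h(x_i)$ and $h_i'=h(x_i')$. It suffices to prove (18) with the sum replaced by

$$\Xi=\sum_{i\in I_2}\{2\xi_i(h_i'-h_i)-(h_i+h_i')\}.$$

Since $(h_i'-h_i)^2\le3(h_i+h_i')$, each fixed parameter satisfies $E_\xi e^{\Xi/6}\le1$.

At each of the at most $2N$ cells $x_i,x_i'$, record whether $P_x(j)/P_x(j')\ge l/N^3$, for all $j,j'$ and $l=1,\dots,N^3$. These are at most $2N^6$ affine inequalities in $(v,\theta)$. In dimension $n$, they produce at most $(2N^6+1)^n\le N^{7n}$ patterns.

Two parameters with the same pattern have, at each of these cells, a common most likely column. Their probability ratios to that column differ by at most $N^{-3}$. Their probability vectors thus differ by at most $2N^{-2}$ in $\ell^1$, and their values of $h$ by at most $5/N$. Keeping one parameter per pattern changes $\Xi$ by $O(1)$.

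There are at most $N^{3l}$ pairs $(F,F')$ with $|F|+|F'|=l$. Bounding the maximum by a sum of exponentials, its expectation over the signs is at most

$$6\log\sum_{F,F'}N^{(7-11)\,n(F,F')}\le6\log2 .$$

This proves (18).

**Step 5: Combining the bounds.** If $\|\delta\|_\infty\le1$, then

$$h(x;v\pm\delta,\theta)\lesssim h(x;v,\theta)+\sum_jK_x(j)\delta_j^2. \tag{19}$$

Indeed, for $P=P_x^{v,\theta}$,

$$H^2(Pe^{\pm\delta},P)\le\sum_jP_j\delta_j^2\le2\sum_jK_x(j)\delta_j^2+2H^2(P,K_x),$$

and normalizing $Pe^{\pm\delta}$ at most doubles its Hellinger distance from $P$.

Write $\tilde h(x)=h(x;\hat v-\delta,\hat\theta)$. We have $\sum_jc_j\delta_j^2\le2\|\delta\|^2+2\sum_j(c_j-1)^2$. So (16) and (19) give $E\sum_{i\in I_2}\tilde h(x_i)\lesssim N\bar\varepsilon$. Then (17) and (18) give

$$E\Big[\tilde h(X)\sum_{i\in I_2}w(X,y_i)\Big]\lesssim N\bar\varepsilon\log^2N .$$

By (15), the inner sum is at least $N/6$ except with probability $O(r)$. Hence $E\tilde h(X)\lesssim\bar\varepsilon\log^2N$. Given the data, $E_XK_X(j)\le1/N$. Another use of (19) therefore gives the same bound for $Eh(X;\hat v,\hat\theta)$.

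Finally, $\sum_jK_X(j)>2$ with probability $O(r)$. Off this event, apply (9) to $P_X^{\hat v,\hat\theta}(A)=\hat\pi_X(A)$ and $K_X$. By Step 1 and (10), $E\max_A\{K_X(A)-p_X(A)\}^2\lesssim r\log(2|\mathcal A|)$. This completes the proof. ∎

The sample split and the sparse graph appear only in the proof. The estimator is unchanged.

## Appendix D: Variational Inference

This appendix bounds $\Delta_\theta$ for variational fits. On the observed categories, the Poisson representation treats $\tilde y_{i\ell}=1\{y_i=\ell\}$ as having rate $\exp\{\gamma_i+\beta_\ell+\theta^Tt(x_i,\ell)\}$.

The priors on $\beta$ and $\gamma$ are flat, and $\gamma$ may be constrained to sum to zero. Given variance parameters $\Sigma$, the prior on $\theta$ is centered Gaussian, possibly flat in some coordinates. The variational family is $q(\gamma)q(\beta,\theta)q(\Sigma)$. Its first two factors are Gaussian, and the covariance $\Lambda$ of $(\beta,\theta)$ may have any prescribed block-diagonal form.

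**Result 6 (Stationary Points of the ELBO).** *At any stationary point of the evidence lower bound, let $\Omega$ be the expectation under $q$ of the prior precision of $\theta$. The corrected fit (5) satisfies*

$$\Delta_\theta\le\frac d2+\frac14\theta^T\Omega\theta\qquad\text{for every }\theta .$$

*Proof.* Let $\lambda_{i\ell}$ be the expected rate under $q$. Stationarity in the means gives

$$\sum_i\lambda_{i\ell}=n_\ell,\qquad\sum_\ell\lambda_{i\ell}=1,\qquad\sum_{i,\ell}(\tilde y_{i\ell}-\lambda_{i\ell})\,t(x_i,\ell)=\Omega\hat\theta. \tag{20}$$

Under the sum-to-zero constraint, stationarity first makes the row sums equal. The column equations then force them to equal one.

Put $c_{i\ell}=(e_\ell,t(x_i,\ell))$. Stationarity in $\Lambda$ says that $\Lambda^{-1}$ agrees on each block with $\sum\lambda_{i\ell}c_{i\ell}c_{i\ell}^T+\operatorname{diag}(0,\Omega)$. In particular, $(\Lambda^{-1})_{\ell\ell}=n_\ell$. Define

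$$o_{i\ell}=\tfrac12\big(c_{i\ell}^T\Lambda c_{i\ell}-1/n_\ell\big).$$

The Cauchy–Schwarz inequality gives $o_{i\ell}\ge0$. Taking the trace of the stationarity equation against $\Lambda$ gives $\sum\lambda_{i\ell}o_{i\ell}\le d/2$.

For each $i$, the vector $\lambda'_{i\ell}=\lambda_{i\ell}e^{-o_{i\ell}}$ is proportional to $\hat\pi_{x_i}$ and has mass at most one. Thus $\hat\pi_{x_i}(\ell)\ge\lambda'_{i\ell}$. Take any $\beta$ with finite likelihood and write $\pi_{i\ell}=\pi^{\beta,\theta}_{x_i}(\ell)$. By (20),

$$\mathcal L(\beta,\theta)-\mathcal L(\hat\beta,\hat\theta)\le\sum\tilde y\log\frac\pi{\lambda'}=\sum\lambda\log\frac\pi\lambda+\sum\lambda o+(\theta-\hat\theta)^T\Omega\hat\theta .$$

The three terms are at most $0$, $d/2$ and $\theta^T\Omega\theta/4$, respectively. ∎

Results 3 and 5 therefore apply even when the variance components are estimated and the algorithm reaches only a local optimum. For a random effect with $g$ levels and an inverse-Wishart prior with parameters $(\nu_0,\Phi)$, each corresponding block of $\Omega$ is at most $(\nu_0+g)\Phi^{-1}$, whatever the data.

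## Appendix E: A Finite-Sample Confidence Ball

This appendix turns Result 2 into a computable error bound. Let $\mathcal C$ be the set of doubly stochastic matrices satisfying (11), and let $\tilde S$ maximize entropy over $\mathcal C$. This matrix always exists and is unique. By the score equations, it is the matrix of the maximum likelihood fit whenever that fit exists. For $0<\alpha<1/3$, define

$$\Gamma=\sum_j\varphi(\tilde S_{jj})+\log\frac M\alpha,\qquad \mathcal R=2\sqrt\Gamma+\Big[\frac2\alpha\Big\{\big(\|\tilde S\|_F+2\sqrt\Gamma\big)^2+\log\frac1\alpha\Big\}\Big]^{1/2}.$$

**Result 7 (Honest and Adaptive Coverage).** *Suppose that (1) is correct, and fix an event $A$. With probability at least $1-3\alpha$,*

$$\sum_i\big(\tilde S_i(A)-p_i(A)\big)^2\le\mathcal R^2 .$$

*Further, $E\mathcal R^2\lesssim\{N\rho\log(e/\rho)+\log(M/\alpha)\}/\alpha$.*

*Proof.* Under (1), $\sum Q_{ij}\log W_{ij}$ is constant over $Q\in\mathcal C$. So $\tilde S$ minimizes $\mathrm{KL}(\cdot,W)$ over this convex set. Such a minimizer satisfies $\mathrm{KL}(Q,W)\ge\mathrm{KL}(Q,\tilde S)+\mathrm{KL}(\tilde S,W)$ for all $Q\in\mathcal C$ (Csiszár 1975, Theorem 2.2). Taking $Q$ to be the identity matrix shows that $\tilde S$ has positive diagonal and

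$$H^2(\tilde S,W)\le\mathrm{KL}(\tilde S,W)\le\sum_j\log(\tilde S_{jj}/W_{jj}). \tag{21}$$

The matrix $\tilde S$ is blind given $T$, where we set it to the uniform matrix if $\mathcal C$ is empty. By Markov's inequality, each of the following events has probability at least $1-\alpha$.

1. $H^2(\tilde S,W)\le\Gamma$. This follows from (7) and (21).
2. $\sum_i\{W_i(A)-p_i(A)\}^2\le N\rho/\alpha$. The left side has mean at most $N\rho$, by (6).
3. $N\rho\le2\|W\|_F^2+2\log(1/\alpha)$. The squared column norms are independent and lie in $[0,1]$, so $Ee^{-\|W\|_F^2}\le e^{-N\rho/2}$.

Combining these with (9) and $\|W-\tilde S\|_F\le2H(\tilde S,W)$ proves coverage.

By (8) and (21), both $E\sum_j\varphi(\tilde S_{jj})$ and $EH^2(\tilde S,W)$ are $O(N\varphi(\rho)+\log M)$. By (6), so is $E\|\tilde S\|_F^2$. This proves the bound on $E\mathcal R^2$. ∎
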